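\documentclass{article}

\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\db}{\bar\partial}
\newcommand{\heat}{\left(\partial_t+\Delta\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm main}}

\title{Hermitian Yang-Mills metrics over asymptotically cylindrical manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
S\'a Earp's theorem, that the Hermitian Yang-Mills flow on an asymptotically stable bundle converges to a solution with exponential decay along the cylindrical end, is deduced from one pointwise identity for $\log\tr h$. Stability enters through a linear Poincar\'e inequality, and the time-uniform bound comes from the decay of the scalar heat kernel. The convergence turns out to be exponential in time as well.
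\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article gives a short proof of H.~S\'a Earp's existence theorem for Hermitian Yang-Mills (HYM) metrics over an asymptotically cylindrical Calabi-Yau $3$-fold $W$ \cite[Theorem 58]{SaE}. The interest of that theorem comes from gauge theory in dimension $7$: its solutions define $G_2$-instantons over $W\times S^1$, and these are the pieces glued in \cite{SW} over Kovalev's compact manifolds \cite{Kov}.

The difficulty is to bound the metrics $H_t=H_0h_t$ of the heat flow uniformly in time. The scalar Laplacian of $W$ has no spectral gap, so the argument of Ni and Ren \cite{NR} does not apply. In \cite{SaE} one shows that a large $h_t$ stays large over a long stretch of the tube, converts this into curvature by the properness of Donaldson's functional on each $K3$ slice, and contradicts a Chern-Weil energy bound. The simplest treatment known to me is that of Jacob and Walpuski \cite{JW}. They streamline the same three steps, replace the flow by a continuity method in weighted spaces, and prove the exponential decay by a separate argument. Their result covers reflexive sheaves in any dimension, but it does not address the convergence of the flow. Mochizuki's existence theorem for analytically stable bundles \cite{Moc} also rests on Donaldson's functional, together with the Uhlenbeck-Yau regularity of weakly holomorphic subbundles.

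None of these tools is needed here. Normalising $h$ pointwise by its trace, one finds that the term usually discarded from $\Delta\log\tr h$ controls $|\db(h/\tr h)|^2$, \emph{with a constant independent of the size of $h$}. Writing $f=\log(\tr h/\operatorname{rk}\E)$, the proof then has three steps:
\begin{description}
\item[(1)] a linear Poincar\'e inequality gives $\int f\leq A(1+\sup f)$;
\item[(2)] the decay of the heat kernel gives $\sup f\leq\varepsilon\int f+C_\varepsilon$ for every $\varepsilon>0$, so $f$ is bounded;
\item[(3)] the same identity, applied to the flow and its time translates, gives exponential convergence, from which the decay along the tube follows.
\end{description}

Several ingredients are borrowed. The exhaustion by Dirichlet problems is Simpson's \cite{Sim}, as in \cite{SaE}, and the inequality for $\Delta\log\tr h$ is classical \cite[Lemma 3.1]{Sim}. Setting an integral bound, linear in the supremum, against the infinite length of the tube is S\'a Earp's idea, in the form given to it in \cite{JW}. The slicewise Poincar\'e inequality appears in the decay estimate of \cite{JW}, once the $C^0$-bound is known, and Datar and Jacob \cite{DJ} use a fibrewise Poincar\'e inequality for a $C^0$-bound over elliptic curves. Exponential convergence from a spectral gap goes back to Donaldson \cite{Don2}. What I believe to be new is the use of $h/\tr h$ and of the heat kernel to obtain the whole theorem from the linear inequality.

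\section*{Summary}
\addcontentsline{toc}{section}{Summary}

\emph{Section \ref{sec setting}} fixes the setting and proves the two linear estimates. \emph{Section \ref{sec HYM}} introduces the flow, the identity and a standard interior estimate. Steps (1) to (3) occupy \emph{Section \ref{sec uniform}}, and \emph{Section \ref{sec conclusion}} draws the conclusion, in which $s$ denotes length along the tube:

\begin{mainthm}
On an asymptotically stable bundle $\E\to W$ with reference metric $H_0$, the flow $H^{-1}\partial_tH=-2\ii\hat F_H$ starting from $H_0$ exists for all time and converges to a smooth HYM metric $H$. For some $\delta>0$ one has, in all derivatives,
\[
H-H_0=O(e^{-\delta s})\qquad\text{and}\qquad H_t-H=O(e^{-\delta(s+t)}).
\]
\end{mainthm}

\emph{Subsection \ref{subsec rate}}, which is not needed for the proof, gives an explicit exponent for $H-H_0$ and compares it with the notation $O(e^{-S})$ of \cite{SaE}. Apart from textbook linear theory, the proof quotes two results, both stated in \emph{Appendix \ref{app}}. Neither involves stability.

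\section{The cylindrical end and two linear estimates}
\label{sec setting}

\subsection{The base manifold}

We work over the manifolds of \cite[Definition 9, Theorem 11]{SaE}, constructed in \cite{Kov,HHN}, and use only the following features. One has $W=\bar W\setminus D$, where $\bar W$ is a compact connected K\"ahler $3$-fold and $D$ is a $K3$ surface. A neighbourhood $U$ of $D$ is diffeomorphic to $D\times\{|z|<1\}$, with $z$ holomorphic, so the slices $D_z$ are complex surfaces. Put $z=e^{-s-\ii\alpha}$. Then $W$ carries a complete Ricci-flat K\"ahler form with
\begin{equation}\label{eq omega}
\omega=\kappa_I+ds\wedge d\alpha+O(e^{-\lambda s}),\qquad 0<\lambda<1,
\end{equation}
where $\kappa_I$ is a K\"ahler form on $D$. For tensors along the end, the symbol $O(\cdot)$ always includes all derivatives, measured in the product metric.

Modify $s$ where $s\leq1$ so that it extends to a smooth nonnegative function on $W$, and set $W_S:=\{s\leq S\}$ for $S\geq2$. The Laplacian on functions is $\Delta=d^*d=2\ii\Lambda\db\partial$. Both $|\nabla s|$ and $|\Delta s|$ are bounded. The letters $C,c$ denote positive constants which never depend on $S$ or on time.

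\begin{lemma}\label{lem heat}
There is a constant $C_0$ with the following property. Let $f\geq0$ be continuous on $W_S\times[0,\infty[$, smooth for $t>0$ and zero on $\partial W_S$. If $\heat f\leq B$ for a constant $B\geq0$, then
\[
\sup_{W_S}f_t\leq\frac{C_0}{\sqrt\tau}\int_{W_S}f_{t-\tau}+B\tau,\qquad\forall\,t\geq\tau\geq1.
\]
\end{lemma}

\begin{proof}
By (\ref{eq omega}), every ball of radius $R\geq1$ in $W$ has volume at least $cR$. Hence the heat kernel of $W$ satisfies $p_\tau\leq C_0/\sqrt\tau$ for $\tau\geq1$ [\emph{Theorem \ref{thm LY}}]. Extend $f_{t-\tau}$ by zero to $W$. The maximum principle on $W_S$ gives $f_{t-\tau+\sigma}\leq e^{-\sigma\Delta}f_{t-\tau}+B\sigma$ for $\sigma\geq0$. Take $\sigma=\tau$.
\end{proof}

\subsection{Asymptotic stability and the Poincar\'e inequality}

For a Hermitian metric $H$ on a holomorphic bundle, $F_H$ is the curvature of the Chern connection and $\hat F_H:=\Lambda F_H$. The metric is HYM when $\hat F_H=0$. It is convenient to use the self-adjoint endomorphism $K_H:=2\ii\hat F_H$.

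\begin{definition}\label{def stable}
Let $\E\to\bar W$ be a holomorphic bundle of rank $r$ with trivial determinant. It is \emph{asymptotically stable} if $\E|_D$ is slope-stable with respect to $[\kappa_I]$. A \emph{reference metric} is a smooth Hermitian metric $H_0$ on $\E\to\bar W$, with $\det H_0\equiv1$, whose restriction to $(D,\kappa_I)$ is HYM.
\end{definition}

Such metrics exist by Donaldson's theorem on $D$ \cite{Don1}. Those of \cite[Definition 13]{SaE} are a special case: they are also required to be HYM on the nearby slices, which I shall not use. Fix $H_0$ and write $K_0:=K_{H_0}$. Norms without a subscript are taken with respect to $H_0$ and $\omega$.

Identify $\E|_U$ smoothly and unitarily with the pull-back of $\E|_D$. Since $dz=O(e^{-s})$, the form $F_{H_0}$ differs by $O(e^{-s})$ from the pull-back of its restriction to $D$, whose contraction with $\kappa_I+ds\wedge d\alpha$ vanishes. Together with $\det H_0\equiv1$, this gives
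\begin{equation}\label{eq K0}
K_0=O(e^{-\lambda s}),\qquad\tr K_0=0.
\end{equation}
The only further consequence of stability that we need is that $\E|_D$ is \emph{simple}: its holomorphic endomorphisms are scalars.

\begin{lemma}\label{lem poincare}
There is $\gamma>0$ such that every compactly supported, Lipschitz, trace-free section $v$ of $\End\E$ over $W$ satisfies
\[
\gamma\int_W|v|^2\leq\int_W|\db v|^2.
\]
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. On $D$, the operator $\db$ has injective symbol and no kernel among trace-free endomorphisms, so $\|v\|_{L^2_1(D)}\leq C\|\db v\|_{L^2(D)}$ for those. This estimate survives small changes in the coefficients of $\db$, hence it holds uniformly on the slices $D_z$ with $|z|\leq e^{-S_0}$, for some $S_0$. Integrating in $s$ and $\alpha$,
\[
\int_{W\setminus W_{S_0}}|v|^2\leq C\int_W|\db v|^2.
\]
Suppose now that $\|v_j\|_{L^2}=1$ and $\|\db v_j\|_{L^2}\to0$. Then $v_j\to0$ in $L^2(W\setminus W_{S_0})$. By the interior elliptic estimate and Rellich's lemma on $W_{S_0+1}$, a subsequence converges in $L^2(W)$. The limit is holomorphic, has norm $1$ and vanishes on an open set, which is impossible.
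\end{proof}

\section{The Hermitian Yang-Mills flow}
\label{sec HYM}

\subsection{The evolution equation}

For a family of metrics $H_t$, set
\[
P_H:=H^{-1}\partial_tH+K_H.
\]
The flow is the equation $P_H=0$ with initial value $H_0$. On $W_S$ it has a solution $H^S_t$, defined for all $t\geq0$, which equals $H_0$ on $\partial W_S$ [\emph{Theorem \ref{thm dirichlet}}]. Since $\tr K_0=0$, the function $\log\det(H_0^{-1}H^S_t)$ solves the scalar heat equation with zero initial and boundary values. Thus $\det H^S_t\equiv1$.

\subsection{\texorpdfstring{An identity for $\log\tr h$}{An identity for log tr h}}

Given two metrics $H$ and $H'=Hh$, define
\[
f=f(H,H'):=\log\frac{\tr h}{r},\qquad\rho:=\frac{h}{\tr h},\qquad v:=\rho-\frac1r\Id.
\]
The endomorphism $\rho$ is $H$-self-adjoint, with trace $1$ and eigenvalues in $]0,1]$. So $v$ is trace-free and $|v|_H\leq1$, however large $h$ may be.

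\begin{lemma}\label{lem identity}
For any two families of metrics $H_t$ and $H'_t$,
\[
\heat f+2\,|\db\rho.\rho^{-1/2}|_H^2=\tr\rho\,(P_{H'}-P_H).
\]
In particular, since $\rho^{-1}\geq\Id$,
\begin{equation}\label{eq key}
\boxed{\ \heat f+2\,|\db v|_H^2\leq\tr\rho\,(P_{H'}-P_H).\ }
\end{equation}
\end{lemma}

\begin{proof}
As $h=re^f\rho$, the usual formula $F_{H'}-F_H=\db(h^{-1}\partial_Hh)$ reads
\[
F_{H'}-F_H=\db\partial f.\Id+\db(\rho^{-1}\partial_H\rho).
\]
Multiply by $\rho$ and take the trace. Since $\tr\rho=1$, and so $\tr\partial_H\rho=0$, the Leibniz rule gives
\[
\tr\rho\,(F_{H'}-F_H)=\db\partial f-\tr\left(\db\rho.\rho^{-1}\wedge\partial_H\rho\right).
\]
Now $\partial_H\rho=(\db\rho)^*$, so applying $2\ii\Lambda$ yields $\tr\rho\,(K_{H'}-K_H)=\Delta f+2|\db\rho.\rho^{-1/2}|_H^2$. On the other hand, $H'^{-1}\partial_tH'=h^{-1}(H^{-1}\partial_tH)h+h^{-1}\partial_th$ and $\rho$ commutes with $h$, so
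\[
\tr\rho\left(H'^{-1}\partial_tH'-H^{-1}\partial_tH\right)=\frac{\tr\partial_th}{\tr h}=\partial_tf.
\]
Add the two equations.
\end{proof}

For metrics of equal determinant, $f$ measures the distance between them:

\begin{lemma}\label{lem algebra}
If $\det h=1$, then
\begin{equation}\label{eq f and v}
0\leq f\leq4r^2(1+f)\,|v|_H^2.
\end{equation}
If moreover $f\leq L$, then $C_L^{-1}H\leq H'\leq C_LH$ and $|h-\Id|_H^2\leq C_Lf$, where $C_L$ depends only on $L$ and $r$.
\end{lemma}

\begin{proof}
Let $x_i$ be the eigenvalues of $rv$, which sum to zero. Taking determinants in $\Id+rv=e^{-f}h$,
\[
f=\frac1r\sum_i\big(x_i-\log(1+x_i)\big).
\]
Each summand is nonnegative, and is at most $x_i^2$ when $|x_i|\leq\frac12$. So $f\leq r|v|_H^2$ if $|v|_H\leq\frac1{2r}$. Otherwise $4r^2|v|_H^2\geq1$ and (\ref{eq f and v}) is obvious. If $f\leq L$, the eigenvalues $h_i$ of $h$ lie in the interval $[(re^L)^{1-r},re^L]$, on which $x-1-\log x$ is bounded below by a positive multiple of $(x-1)^2$. The last claim then follows from $\sum_i(h_i-1-\log h_i)=r(e^f-1)\leq re^Lf$.
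\end{proof}

\subsection{Interior regularity}

It is well known that a $C^0$-bound controls all derivatives; see for instance \cite{WZ} for an elliptic version of the following argument. I include it to make clear that the constants are uniform.

\begin{lemma}\label{lem interior}
Suppose that $C^{-1}H_0\leq H^S_t\leq CH_0$ for all $S$ and $t$. Then each derivative of $H^S$, in space and time, is bounded on $W_{S-1}\times[0,\infty[$ independently of $S$.
\end{lemma}

\begin{proof}
Cover $\bar W$ by finitely many holomorphic charts trivialising $\E$, taking $z$ as a coordinate near $D$, and replace $z$ by $\log z$. We see that each point of $W$ is the centre of a small coordinate ball $V$ of fixed radius, with a holomorphic frame, in which $\omega=\ii g_{j\bar k}\,dw^j\wedge d\bar w^k$ and $H_0$ are uniformly positive and have uniformly bounded derivatives. On such a ball, the matrix $H=H^S_t$ satisfies
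\begin{equation}\label{eq local}
\heat H=-2g^{j\bar k}\,\partial_{\bar k}H.H^{-1}.\partial_jH.
\end{equation}
Put $\theta:=H^{-1}\partial H$, so that $F_H=\db\theta$. Taking the trace in (\ref{eq local}) gives $\heat\tr H\leq-c|\theta|_H^2$.

Regard $\theta$ as a section of $\Lambda^{1,0}\otimes\End\E$, with the metric $G$ induced by $\omega$ and $H_t$ and its Chern connection $\nabla$. By the flow and the Bianchi identity,
\[
\partial_t\theta=\partial_H(H^{-1}\partial_tH)=-\partial_HK_H=2g^{j\bar k}\nabla_j\nabla_{\bar k}\theta.
\]
The Bochner formula therefore reads $\heat|\theta|_H^2=-2|\nabla\theta|_H^2+\langle P_G\theta,\theta\rangle$. Here $P_G=0$, because $P_H=0$ and $\omega$ is Ricci-flat. For a fixed cut-off function $\chi$ in $V$, we get
\[
\heat\left(\chi^2|\theta|_H^2\right)\leq-2\chi^2|\nabla\theta|_H^2+8\chi|\nabla\chi||\theta|_H|\nabla\theta|_H+C|\theta|_H^2\leq C|\theta|_H^2.
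\]
So $\chi^2|\theta|_H^2+N\tr H$ is a subsolution of the heat equation for a large constant $N$. It is bounded at $t=0$ and on $\partial V$, hence everywhere. Thus $dH$, and with it the right-hand side of (\ref{eq local}), is bounded on a smaller ball. The interior $L^p$ and Schauder estimates for the heat operator \cite[Chapter IV]{LSU} now bound all derivatives in turn. They hold up to $t=0$, as $H_0$ is smooth.
\end{proof}

\section{Time-uniform estimates}
\label{sec uniform}

We apply (\ref{eq key}) twice, each time to a pair of metrics on $W_S$ which have the same determinant and agree on $\partial W_S$. In that situation $v$ vanishes on the boundary, so \emph{Lemma \ref{lem poincare}} applies to its extension by zero. Moreover, $f$ is nonnegative and vanishes on the boundary, so $\int_{W_S}\Delta f\geq0$ for $t>0$, by the divergence theorem.

\subsection{\texorpdfstring{The $C^0$-bound}{The C0-bound}}

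\begin{proposition}\label{prop C0}
The function $f=f(H_0,H^S_t)$ satisfies $f\leq C$ and $\int_{W_S}f\leq C$, for all $S$ and $t$. In particular, $C^{-1}H_0\leq H^S_t\leq CH_0$.
\end{proposition}

\begin{proof}
Take for $H$ the constant family $H_0$, so that $P_H=K_0$, and take $H'=H^S_t$. Since $\tr K_0=0$, inequality (\ref{eq key}) becomes
\begin{equation}\label{eq key0}
\heat f+2|\db v|^2\leq|v|\,|K_0|\leq|K_0|.
\end{equation}
Fix $S$ and $T$, and let $M$ be the maximum of $f$ over $W_S\times[0,T]$. Put $y(t):=\int_{W_S}f_t$ and write $\|\cdot\|$ for the $L^2$-norm. Integrating (\ref{eq key0}), then using \emph{Lemma \ref{lem poincare}} and (\ref{eq f and v}), we find for $0<t\leq T$ that
\[
y'\leq-2\gamma\|v\|^2+\|v\|\,\|K_0\|
\leq-\gamma\|v\|^2+\frac{\|K_0\|^2}{4\gamma}
\leq-\frac{\gamma\,y}{4r^2(1+M)}+\frac{\|K_0\|^2}{4\gamma}.
\]
As $y(0)=0$, it follows that on $[0,T]$
\begin{equation}\label{eq L1}
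\boxed{\ y\leq A(1+M),\qquad A:=r^2\gamma^{-2}\|K_0\|^2_{L^2(W)}.\ }
\end{equation}
The constants $A$ and $B:=\sup_W|K_0|$ are finite by (\ref{eq K0}). Choose $\tau\geq1$ with $C_0A/\sqrt\tau\leq\frac12$. By (\ref{eq key0}) we have $\heat f\leq B$. For $t\leq\tau$ the maximum principle gives $f\leq B\tau$, and for $\tau\leq t\leq T$ \emph{Lemma \ref{lem heat}} and (\ref{eq L1}) give $f\leq\frac12(1+M)+B\tau$. Hence
\[
M\leq1+2B\tau,
\]
which depends on neither $S$ nor $T$. The other claims follow from (\ref{eq L1}) and \emph{Lemma \ref{lem algebra}}.
\end{proof}

\subsection{Decay in time and along the tube}

\begin{proposition}\label{prop decay}
There is $\delta_1>0$ such that, for all $S$ and all $t'\geq t\geq0$,
\[
|H^S_{t'}-H^S_t|\leq Ce^{-\delta_1(s+t)}\quad\text{on }W_S.
\]
\end{proposition}

\begin{proof}
I omit the superscript $S$. Fix $a\geq0$ and apply (\ref{eq key}) to $H_t$ and $H_{t+a}$. Both families solve the flow, so the right-hand side vanishes. By \emph{Proposition \ref{prop C0}} both are uniformly equivalent to $H_0$, so $f=f(H_t,H_{t+a})$ is bounded and all the norms involved are comparable. \emph{Lemma \ref{lem poincare}} and (\ref{eq f and v}) then give
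\[
\frac{d}{dt}\int_{W_S}f\leq-2\int_{W_S}|\db v|_{H_t}^2\leq-c\int_{W_S}f.
\]
At $t=0$ the integral is at most $C$, for every $a$, again by \emph{Proposition \ref{prop C0}}. Hence $\int f_t\leq Ce^{-ct}$. By \emph{Lemma \ref{lem heat}}, with $B=0$ and $\tau=1$, the same bound holds for $\sup f_t$ when $t\geq1$, and it is trivial when $t\leq1$. By \emph{Lemma \ref{lem algebra}}, for some $c_1>0$,
\begin{equation}\label{eq time}
|H_{t'}-H_t|\leq Ce^{-c_1t},\qquad\forall\,t'\geq t.
\end{equation}

Next, choose $b,N>0$ with $\Delta e^{-\lambda s}\geq(1-2b)e^{-\lambda s}$ and $|K_0|\leq Ne^{-\lambda s}$. Then $\psi:=Ne^{2bt-\lambda s}$ satisfies $\heat\psi\geq\psi\geq|K_0|$. By (\ref{eq key0}) and the maximum principle, $f(H_0,H_t)\leq\psi$, so
\begin{equation}\label{eq space}
|H_t-H_0|\leq Ce^{bt-\lambda s/2}.
\end{equation}
At a given point, use (\ref{eq space}) up to the time $t_0=\lambda s/4b$, and (\ref{eq time}) from $t_0$ onwards. For every $t$ this gives
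\[
|H_t-H_0|\leq Ce^{-\lambda s/4}+Ce^{-c_1t_0}\leq Ce^{-c_2s},
\]
with $c_2>0$. So $|H_{t'}-H_t|$ is bounded both by $Ce^{-c_1t}$ and by $Ce^{-c_2s}$, hence by their geometric mean.
\end{proof}

\section{Conclusion}
\label{sec conclusion}

\subsection{Convergence to a Hermitian Yang-Mills metric}

\begin{theorem}\label{thm main}
Let $\E\to W$ be asymptotically stable, with reference metric $H_0$ [cf. Definition \ref{def stable}]. The equation
\[
H^{-1}\frac{\partial H}{\partial t}=-2\ii\hat F_H,\qquad H(0)=H_0
\]
has exactly one smooth solution $H_t$ on $W\times[0,\infty[$ which is uniformly equivalent to $H_0$ over each bounded time interval. The limit $H=\lim_{t\to\infty}H_t$ exists and is a smooth metric with $\det H\equiv1$. There is $\delta>0$ such that, for every $k\geq0$,
\[
\boxed{\ \hat F_H=0,\qquad|\nabla_0^k(H-H_0)|\leq C_ke^{-\delta s},\qquad|\nabla_0^k(H_t-H)|\leq C_ke^{-\delta(s+t)},\ }
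\]
where $\nabla_0$ is the covariant derivative defined by $H_0$ and $\omega$.
\end{theorem}

\begin{proof}
By \emph{Proposition \ref{prop C0}}, \emph{Lemma \ref{lem interior}} and the Arzel\`a-Ascoli theorem, a sequence of the $H^S$, with $S\to\infty$, converges smoothly on compact sets to a solution $H_t$ on $W\times[0,\infty[$. This solution has determinant $1$, is uniformly equivalent to $H_0$, has uniformly bounded derivatives of every order, and satisfies the estimate of \emph{Proposition \ref{prop decay}}. The interpolation inequality $\|\cdot\|_{C^k}^2\leq C_k\|\cdot\|_{C^0}\|\cdot\|_{C^{2k}}$, on the balls used in \emph{Lemma \ref{lem interior}}, then gives
\[
|\nabla_0^k(H_{t'}-H_t)|\leq C_ke^{-\delta(s+t)},\qquad\forall\,t'\geq t,\qquad\delta:=\delta_1/2.
\]
So $H_t$ converges in every $C^k(W)$ to a smooth metric $H$. Letting $t'\to\infty$ gives the second estimate in the statement, and the first is its case $t=0$. Letting $t\to\infty$ in
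\[
H_{t+1}-H_t=-\int_t^{t+1}H_\sigma K_{H_\sigma}\,d\sigma
\]
gives $K_H=0$.

Finally, let $H'_t=H_th_t$ be another solution as in the statement. By (\ref{eq key}), $f=f(H_t,H'_t)$ is a subsolution of the heat equation. It is zero at $t=0$ and bounded on $W\times[0,T]$. For $\varepsilon>0$, the nonnegative supersolution $\varepsilon(s+t\sup|\Delta s|)$ exceeds $f$ on $\partial W_S\times[0,T]$ for all large $S$, hence dominates it on $W\times[0,T]$. Thus $f\leq0$. Exchanging the two solutions and adding, $\tr(h_t+h_t^{-1})\leq2r$, which forces $h_t=\Id$.
\end{proof}

The family of \cite[Theorem 36]{SaE} has determinant $1$ and is bounded over finite time intervals, so by uniqueness it is the one above. We have therefore recovered \cite[Theorem 58]{SaE}.

\subsection{The rate of decay}
\label{subsec rate}

Once some exponential decay is known, the rate is a linear question. Let $\nabla_D$ be the Chern connection of $H_0|_D$, and let $\mu$ be the lowest eigenvalue of $\nabla_D^*\nabla_D$ on trace-free endomorphisms. It is positive, because $\E|_D$ is simple.

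\begin{proposition}\label{prop rate}
If $K_0=O(e^{-\beta s})$, then $H-H_0=O(e^{-\delta s})$ for every $\delta\leq\beta$ such that $\delta<\sqrt\mu$. By (\ref{eq K0}), one may always take $\beta=\lambda$.
\end{proposition}

\begin{proof}
The section $u:=\log(H_0^{-1}H)$ is trace-free and $O(e^{-\delta_0s})$, for some $0<\delta_0\leq\lambda$. It solves $2\ii\Lambda\db(e^{-u}\partial_{H_0}e^u)=-K_0$. Along the end, the coefficients of the linear part $2\ii\Lambda\db\partial_{H_0}$ differ by $O(e^{-\lambda s})$ from those of
\[
\mathcal{L}:=-\partial_s^2-\partial_\alpha^2+\nabla_D^*\nabla_D,
\]
by (\ref{eq omega}) and the Weitzenb\"ock formula for the HYM connection $\nabla_D$.

Suppose $u=O(e^{-\delta s})$, with $\delta\geq\delta_0$, and let $0<\delta'\leq\min\{\beta,\delta+\delta_0\}$ satisfy $\delta'<\sqrt\mu$. The equation gives $\mathcal{L}u=O(e^{-\delta's})$. Hence $y(s):=\|u\|_{L^2(D\times S^1\times\{s\})}$ obeys $y''\geq\mu y-Ce^{-\delta's}$ wherever it is positive. Choose $N$ so large that $N(\mu-\delta'^2)\geq C$ and that $w:=y-Ne^{-\delta's}$ is negative at $s=2$. Then $w''\geq\mu w$ wherever $w>0$, and $w\to0$ at infinity, so $w\leq0$ for $s\geq2$. Interior estimates for $\mathcal{L}$ now give $u=O(e^{-\delta's})$. Finitely many such steps reach the required exponent.
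\end{proof}

\begin{remark}\rm
In \cite[Notation 34]{SaE}, exponential decay is written $O(e^{-S})$. I read this as decay at some positive rate, which is the notion used in \cite{SW,JW}. Indeed, the same symbol stands in \cite{SaE} for a quantity of order $e^{-S/2}$ (after Proposition 32), and for the error in (\ref{eq omega}) (in the proof of Corollary 43). \emph{Proposition \ref{prop rate}} gives the literal exponent $1$ when $K_0=O(e^{-s})$ and $\mu>1$. I do not claim it otherwise, nor should it be expected. The first condition is necessary, since $K_H=0$. As for the second, $\mathcal{L}$ annihilates $e^{-\sqrt\mu s}\phi$ for a lowest eigensection $\phi$, and $\mu$ becomes arbitrarily small when the K\"ahler class is scaled up.
\end{remark}

\appendix

\section{Two quoted results}
\label{app}

The first is the long-time existence of the flow on a compact manifold with boundary, valid for any holomorphic bundle \cite[Corollary 6.5]{Sim}, \cite{Don2}.

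\begin{theorem}[Simpson, Donaldson]\label{thm dirichlet}
Let $X$ be a compact K\"ahler manifold with smooth boundary, and $H_0$ a smooth Hermitian metric on a holomorphic bundle over $X$, with $\tr\hat F_{H_0}=0$. Then
\[
H^{-1}\partial_tH=-2\ii\hat F_H,\qquad H(0)=H_0,\qquad H|_{\partial X}=H_0|_{\partial X}
\]
has a solution which is continuous on $X\times[0,\infty[$ and smooth away from $\partial X\times\{0\}$.
\end{theorem}

The second is the upper bound for the scalar heat kernel of \cite[Corollary 3.1]{LY}, without its Gaussian factor.

\begin{theorem}[Li-Yau]\label{thm LY}
On a complete Riemannian $n$-manifold with nonnegative Ricci curvature, the heat kernel satisfies, for all $\tau>0$,
\[
p_\tau(x,y)\leq\frac{C(n)}{\sqrt{\Vol B(x,\sqrt\tau)\,\Vol B(y,\sqrt\tau)}}.
\]
\end{theorem}

\end{document}
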